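\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\xm}{x_{\min}}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\title{Reflected consensus-based optimization in non-convex domains: trapping, global convergence and a sharp noise threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study reflected mean-field consensus-based optimization (CBO) in smooth non-convex domains. Its convergence to the global minimum was left open by Hinds, Sharma and Tretyakov, and we show that the answer depends on the noise. With diagonal noise, consensus near the minimizer is impossible in an open set of planar domains, for all values of the parameters. An arbitrarily small isotropic component in the noise removes the obstruction: in every bounded connected smooth domain, at fixed noise level and from any non-Dirac initial law, the law enters a prescribed neighbourhood of the minimizer exponentially fast and stays there forever, provided the inverse temperature $\alpha$ is large. For isotropic noise and a non-degenerate interior minimizer we find how much noise is needed. If $\alpha\sigma^2/(2\beta)$ exceeds an explicit min-max constant, the mean-field process and the particle system reach consensus near the minimizer. If the pockets of the domain lie on one side of the minimizer, this constant is sharp for keeping the consensus point near it.

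\medskip
\noindent{\bf Keywords:} constrained optimization, consensus-based optimization, reflected McKean-Vlasov SDEs, non-convex domains, interacting particle systems, metastability.

\noindent{\bf AMS Classification:} 60H10 90C26 60J60 65C35.
\end{abstract}

\section{Introduction}

Consensus-based optimization (CBO) \cite{PTTM,CCTT} minimizes a function $f$ without using its derivatives. Particles drift at rate $\beta$ towards a consensus point, which is their average with weights $e^{-\alpha f}$. They are perturbed by a noise of strength $\sigma$ which vanishes at that point. The noise is either isotropic \cite{PTTM} or diagonal \cite{CJLZ}. A constraint $x\in\bar G$ can be imposed by reflecting the particles at $\partial G$ \cite{HST,BCFHW}. Unlike penalization \cite{BHP}, this leaves the objective unchanged and evaluates it only at feasible points.

Hinds, Sharma and Tretyakov \cite{HST} proved well-posedness and propagation of chaos for reflected McKean-Vlasov SDEs in smooth non-convex domains. Their convergence theorem for CBO requires a convex domain and $2\beta>\sigma^2(1+e^{2\alpha(\max f-\min f)})$. In \cite[Section 5.2]{HST} they point out that without convexity the drift can press a particle against the boundary, so that only the noise can bring it to the minimizer. They ask for a proof of convergence in this case, and for an account of how it depends on the noise strength.

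The other available results do not address this. Beddrich et al.\ \cite{BCFHW} need only $2\beta>\sigma^2$, but they assume convexity. Like the results in $\R^d$ of Fornasier, Klock and Riedl \cite{FKR} and of Fornasier and Sun \cite{FS}, their estimate holds up to a finite time. Infinite time horizons have been treated for well-prepared initial data \cite{CCTT}, for noise exponentially small in $\alpha$ \cite{GHKV}, and for modified dynamics with non-vanishing noise \cite{HuKS,FHKM}.

We answer the question of \cite{HST} in three steps.
\begin{enumerate}
\item For the diagonal noise used in \cite{HST} the answer is negative. In an open set of hook-shaped planar domains, the consensus point cannot converge to any point near the minimizer, whatever $\alpha,\beta,\sigma$ are (Theorem~\ref{thm:diag}).
\item For isotropic noise, and for diagonal noise with an arbitrarily small isotropic component, the answer is positive in every bounded connected $C^3$ domain. Under the usual $\alpha$-independent condition on $\beta$ and $\sigma$, we prove $\E|X_t-\xm|^2\le Ce^{-\lambda t}+\eps$ for \emph{all} $t\ge0$ once $\alpha$ is large (Theorem~\ref{thm:ell}). The objective is only Lipschitz. Its minimizer $\xm$ may lie on the boundary and outside the support of the initial law.
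\item For isotropic noise and a non-degenerate interior minimizer, we identify the critical noise strength $\sigma^2=2\beta\kappa_c/\alpha$, with $\kappa_c$ given in \eqref{eq:kc} below. Above it, the mean-field process and the particle system converge to a point near $\xm$ (Theorem~\ref{thm:above}, Corollary~\ref{cor:part}). Below it, under a one-sidedness condition on $G$, the consensus point can be pulled away from $\xm$ even if half of the mass starts exactly there (Theorem~\ref{thm:below}).
\end{enumerate}

The following heuristic explains the threshold. For $y\in\bar G\setminus\{\xm\}$ put
\begin{equation}\label{eq:kc}
R(y)=\inf_\gamma\max_s|\gamma(s)-\xm|,\qquad D(y)=\log\frac{R(y)}{|y-\xm|},\qquad \kappa_c=\sup_y\frac{D(y)}{f(y)-f(\xm)},
\end{equation}
where $\gamma$ runs over the continuous paths in $\bar G$ from $y$ to $\xm$. Thus $D(y)>0$ when $y$ lies in a pocket from which one must first move away from $\xm$ in order to reach it. If the consensus point is frozen at $\xm$, the isotropic dynamics is reversible with respect to $|x-\xm|^{-a-2}dx$, where $a=2\beta/\sigma^2$. A particle started at $y$ then spends a time of order $e^{aD(y)}$ near $y$. During this time it pulls on the consensus point with weight $e^{-\alpha(f(y)-f(\xm))}$. The accumulated pull is small for every $y$ precisely when $\alpha/a>\kappa_c$. The constant $\kappa_c$ plays the role of Hajek's critical depth in simulated annealing \cite{Hajek}.

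Several tools are borrowed: the exponential boundary weight of Lions and Sznitman \cite{LS}, the quantitative Laplace principle and the use of bump functions for lower bounds on mass from \cite{FKR}, the evolution of $\E e^{-\alpha f(X_t)}$ from \cite{CCTT}, and $L^2$ estimates with a moving reference measure from the theory of annealing \cite{HKS}. That $\xm$ need not belong to the initial support was first shown, in $\R^d$ and for finite times, in \cite{FS}. We work in continuous time and do not track the dependence of constants on the dimension.

Section~\ref{sec:model} introduces the model. Sections~\ref{sec:diag}, \ref{sec:ell} and~\ref{sec:thr} contain the three steps above.

\section{Reflected consensus-based models}\label{sec:model}

In this section we fix the model and the notation. The following assumption is in force throughout.

\begin{assumption}
The set $G\subset\R^d$, $d\ge2$, is open, bounded and connected, with $C^3$ boundary and inward unit normal $\nu$. The function $f:\bar G\to\R$ is $L_f$-Lipschitz and has a unique minimizer $\xm$. The map $S:\R^d\to\R^{d\times d}$ is Lipschitz and $S(0)=0$.
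\end{assumption}

For $\alpha,\beta,\sigma>0$, the reflected mean-field CBO model is
\begin{equation}\label{eq:cbo}
dX_t=-\beta(X_t-m_t)\,dt+\sigma S(X_t-m_t)\,dW_t+\nu(X_t)\,dL_t,\qquad m_t=\frac{\E[X_te^{-\alpha f(X_t)}]}{\E e^{-\alpha f(X_t)}} .
\end{equation}
Here $X_t\in\bar G$, and $L$ is non-decreasing and increases only when $X_t\in\partial G$. Diagonal noise is $S(z)=\Diag(z)$ and isotropic noise is $S(z)=|z|I$. The particle system $X^{1,N},\dots,X^{N,N}$ consists of $N$ copies of \eqref{eq:cbo}, with independent Wiener processes and i.i.d.\ initial values, in which the expectations are replaced by empirical averages.

The coefficients are Lipschitz in $x$ and in finitely many integrals of Lipschitz functions against the law. By \cite[Theorems 3.1, 3.2 and 4.1]{HST}, both systems therefore have unique strong solutions. Moreover, if $X^i$ solves \eqref{eq:cbo} with the data of the $i$-th particle, then
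\begin{equation}\label{eq:poc}
\E\sup_{t\le T}|X^{i,N}_t-X^i_t|^4\le C_{\alpha,T}N^{-2}.
\end{equation}

In all proofs we rescale time so that $\beta=1$, normalize $\min f=0$, and extend $f$ to an $L_f$-Lipschitz function from $\R^d$ to $[0,\max f]$. In Sections~\ref{sec:ell} and~\ref{sec:thr} we also take $\xm=0$. We write $B_r=\{|x|<r\}$, $w=e^{-\alpha f}$, $Z_t=\E w(X_t)$, $A=SS^\top$ and
\[
\A_m\varphi=-(x-m)\cdot\nabla\varphi+\tfrac{\sigma^2}2\tr\big(A(x-m)\nabla^2\varphi\big).
\]
By Ito's formula, $d\varphi(X_t)=\A_{m_t}\varphi\,dt+\partial_\nu\varphi\,dL_t$ up to a martingale. Differential inequalities are meant in integrated form. For a given continuous path $m$ in $\conv\bar G$, the first equation in \eqref{eq:cbo} defines a Markov process \cite{LS}. Its law when started from $x$ at time $t$ is $\PP_{t,x}$, and $\PP_x=\PP_{0,x}$. The letters $c,C$ denote positive constants which may change from line to line.

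Let $g\in C^3_b(\R^d)$ be non-negative on $\bar G$ and equal to the signed distance to $\partial G$ near $\partial G$, so that $\nabla g=\nu$ on $\partial G$. There is $c_0>0$ such that
\begin{equation}\label{eq:ext}
(x-y)\cdot\nu(x)\le c_0|x-y|^2,\qquad x\in\partial G,\ y\in\bar G .
\end{equation}
When $\xm=0$, put $f_\eta=\min\{f(x):x\in\bar G,\ |x|\ge\eta\}>0$. We use the Laplace principle in the form
\begin{equation}\label{eq:lap}
|m_t|\le\eta+Ce^{-\alpha f_\eta}/Z_t,\qquad Z_t\ge e^{-\alpha L_fr}\,\PP(X_t\in B_r).
\end{equation}

\begin{lemma}\label{lem:inc}
For bounded adapted $m$ and stopping times $s\le t\le s+1$,
\[
\E\Big[\sup_{s\le u\le t}|X_u-X_s|^2\,\Big|\,\mathcal F_s\Big]\le C\,\E\Big[\int_s^t|X_u-m_u|^2du\,\Big|\,\mathcal F_s\Big].
\]
\end{lemma}
\begin{proof}
We have $g(X_u)=g(X_s)+M_u+L_u-L_s$, where $M$ is an Ito process with $M_s=0$ and with coefficients of size $O(|X-m|)$. If $L_u>L_s$, we evaluate this identity at the last visit to $\partial G$ in $[s,u]$ and obtain $L_u-L_s\le\sup_{[s,u]}|M|$. The claim follows from \eqref{eq:cbo} and Doob's inequality.
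\end{proof}
In particular, $m_t$ in \eqref{eq:cbo} is $\frac12$-H\"older continuous.

\section{Failure of consensus for diagonal noise}\label{sec:diag}

In this section $d=2$ and $S(z)=\Diag(z)$, which is the model of \cite{HST}.

\begin{assumption}\label{as:hook}
For some $\delta\in(0,\frac1{100}]$ the following hold.

(i) $B_{1/2}\subset G$ and $\bar G\cap\{x_2\le1\}\subset[-2,2]^2$.

(ii) $\sum_iy_i(y_i^2+\eps^2)^{p/2-1}\nu_i(x)\le0$ whenever $x\in\partial G\cap[-10,10]^2$, $|y-x|\le\delta$, $0<\eps\le\delta$ and $1<p\le2$.

(iii) Some component $K$ of $\bar G\cap\{x_1\ge-1\}$ lies in $\{x_2>1\}$ and meets $\{x_1>0\}$, and $\nu_1\ge0$ on $\partial G\cap K\cap\{x_1\le1\}$.
\end{assumption}

An example is the following smooth hook. Take the tube $\{|x_1|<1,\ 0\le x_2\le12\}$ and close it from below by a convex cap of depth $1$, symmetric about the $x_2$-axis. Above height $12$ the tube turns left and makes a U-turn in $\{x_1<-3\}$. It then crosses the strip $|x_1|\le2$ from left to right above height $20$, with its upper wall of positive slope and its lower wall of negative slope, and it ends in $\{x_1>2\}$.

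Conditions (i) and (iii) hold for all domains that are $C^1$-close to the hook. On the boundary of the hook inside $[-11,11]^2$ we have $x_i\nu_i\le0$, $x\cdot\nu<0$, and $\nu_i=0$ where $x_i=0$. Hence every limit point of the sum in (ii), as $\delta\to0$ and the domain tends to the hook in $C^1$, is strictly negative. So Assumption~\ref{as:hook} holds on a $C^1$-neighbourhood of the hook.

\begin{theorem}\label{thm:diag}
Let Assumption~\ref{as:hook} hold and let the initial law give positive mass to $K\cap\{x_1>0\}$, as the uniform law on $G$ does. Then, for every Lipschitz $f$ and all $\alpha,\beta,\sigma>0$, the consensus point $m_t$ does not converge to a point of $B_\delta$ as $t\to\infty$. In particular, $X_t$ does not converge in probability to a point of $B_\delta$.
\end{theorem}

Thus the conclusion of \cite[Theorem 5.2]{HST} fails in these domains even for $f(x)=1+|x|^2$.

\begin{proof}
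In this proof constants may depend on all parameters. Suppose that $m_t$ converges to a point of $B_\delta$. We show that $q_t=\PP(X_{t,2}>1)$ is both integrable and bounded away from zero.

\emph{Step 1: the trap is never empty.} Let $\psi(x_1)$ be non-decreasing and $C^2$, equal to $(x_1)_+^3$ for $x_1\le\frac12$ and constant for $x_1\ge1$. For $0\le x_1\le\frac12$,
\[
\A_m\psi=3\sigma^2x_1(x_1-m_1)^2-3x_1^2(x_1-m_1)\ge-\tfrac3{4\sigma^2}\psi .
\]
Hence $\A_m\psi\ge-C\psi$ on $\bar G$. The function $\psi1_K$ is $C^2$ on $\bar G$, and its normal derivative is non-negative by (iii). By Gronwall's lemma,
\begin{equation}\label{eq:nonempty}
\PP(X_t\in K,\ X_{t,1}>0)>0\qquad\text{for all }t\ge0 .
\end{equation}

\emph{Step 2: $q$ is integrable.} Let $\dot b=m-b$, $u=m-b$ and $Y=X-b$. Then $b$ has the same limit as $m$, $u_t\to0$, and
\[
dY_{i}=-Y_i\,dt+\sigma(Y_i-u_i)\,dW_i+\nu_i\,dL .
\]
After a shift of time, $|b_t|,|u_t|\le\delta$ for all $t\ge0$. Put $\eps_t=\max\{\delta e^{-t},\,\sup_{s\ge0}e^{-|t-s|}|u_s|\}$. Then $|u_t|\le\eps_t\le\delta$, $|\dot\eps_t|\le\eps_t$ and $\eps_t\to0$. Fix $p\in(1,2]$ with $(p-1)\sigma^2\le\frac12$, and let $s_i=(Y_i^2+\eps_t^2)^{1/2}$. Since $(Y_i-u_i)^2\le2s_i^2$, the $dt$-term of $d(s_i^p)$ is at most
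\begin{equation}\label{eq:sp}
p\,s_i^{p-2}\big(-Y_i^2+\sigma^2(p-1)Y_i^2+(\sigma^2+1)\eps_t^2\big)\le-cY_i^2+C\eps_t^p .
\end{equation}
Let $H$ be smooth, concave and non-decreasing, equal to the identity on $[0,6^p]$ and constant on $[9^p,\infty)$. We apply Ito's formula to $H(s_1^p+s_2^p)$. The boundary term is non-positive by (ii), and $H'=1$ when $X_2\le1$ by (i). Therefore $V_t=\E[|Y_t|^2;X_{t,2}\le1]$ satisfies
\[
\int_0^TV_t\,dt\le CI_T,\qquad I_T:=1+\int_0^T\eps_t^p\,dt .
\]

Let $\zeta\in C_c^\infty(B_{1/4})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/8}$, and put $k_t=\E[\zeta(Y_t)Y_t]$. Then $\dot k=-k+O(V)$, so $\int_0^T|k|\le CI_T$. By the definition of $m$,
\begin{equation}\label{eq:Zu}
Zu=\E[w(X)Y]=w(b)k+O(V)+\E[w(X)Y;\,X_2>1].
\end{equation}
The second component of the last term is at least $cq$. Since $c\le Z\le1$ and $\int_0^Tu=b_T-b_0$ is bounded, we get $\int_0^Tq\le CI_T$.

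Now let $n_t=|k_t|+\E\chi(Y_t)$, where $\chi(y)=\zeta(y)|y|^2+1-\zeta(y)$. The quantities $\E\chi(Y)$, $\E|Y|^2$ and $V+q$ are comparable. Hence $\int_0^Tn\le CI_T$, and $|u|\le Cn$ by \eqref{eq:Zu}. Ito's formula for $\chi(Y)$ has no boundary term, so $\dot n\le C(n+|u|^2)\le Cn$. It follows that $|u_s|\le C\int_{s-1}^sn$ for $s\ge1$, and then that $\eps_t\le Ce^{-t}+C\int_0^\infty e^{-|t-s|}n_s\,ds$. As $n$ is bounded,
\[
\int_0^T\eps_t\,dt\le C+C\int_0^Tn_t\,dt\le C+C\int_0^T\eps_t^p\,dt .
\]
Since $p>1$ and $\eps_t\to0$, this gives $\int_0^\infty\eps_t\,dt<\infty$, and so $\int_0^\infty q_t\,dt<\infty$.

\emph{Step 3: $q$ does not tend to zero.} Condition on the event in \eqref{eq:nonempty} at a time $t_0$. The process stays in $K$ until $X_1$ reaches $-1$. Consider $((Y_1)_-^2+\eps_t^2)^{p/2}$, which has a Lipschitz derivative in $Y_1$, so that Ito's formula applies. At time $t_0$ it is at most $2\delta$, and when $X_1=-1$ it exceeds $\frac12$. Its $dt$-term is at most $C\eps_t^p$ by \eqref{eq:sp}. Its boundary term in $K$ is non-positive by (iii). The conditional probability of ever leaving $K$ is therefore at most $4\delta+C\int_{t_0}^\infty\eps_t^p\,dt$, which is less than $1$ for large $t_0$. Hence $\inf_{t\ge t_0}q_t>0$, contradicting Step 2.
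\end{proof}

\section{Convergence to the global minimum for elliptic noise}\label{sec:ell}

In this section we show that the obstruction disappears when the noise degenerates only at the consensus point.

\begin{assumption}\label{as:ell}
There are $\theta_0,\theta_1>0$ such that $A(z)\ge\theta_0|z|^2I$ and $\tr A(z)\le\theta_1|z|^2$ for all $z$, and $\theta_1\sigma^2<2\beta$.
\end{assumption}

Isotropic noise is admissible when $d\sigma^2<2\beta$. For any $\theta\in(0,1]$, the diagonal matrix with entries $((1-\theta)z_i^2+\theta|z|^2/d)^{1/2}$ is admissible under the dimension-free condition $\sigma^2<2\beta$. The excluded value $\theta=0$ gives the generator of the model in Section~\ref{sec:diag}.

\begin{theorem}\label{thm:ell}
Let Assumption~\ref{as:ell} hold. There are $C,\lambda>0$, depending only on $G,\xm,S,\beta,\sigma$, with the following property. For every $\eps>0$ and every initial law which is not a Dirac mass, there is $\alpha_0$ such that
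\[
\E|X_t-\xm|^2\le Ce^{-\lambda t}+\eps\qquad\text{for all }t\ge0\text{ and }\alpha\ge\alpha_0 .
\]
\end{theorem}

Dirac masses are stationary, so they have to be excluded. The proof rests on a dichotomy. If the variance of $X_t$ is at least $\alpha^{-10}$, the noise carries enough mass to $\xm$ for the Laplace principle to apply. If it is smaller, the law cannot travel away from $\xm$, however long this lasts. In this section constants do not depend on $\alpha$.

\subsection{Lyapunov functions}

The next two lemmas do not involve $f$. They use only that $0\in\bar G$.

\begin{lemma}\label{lem:lyap}
There are $\lambda>0$ and $\varphi\in C^2(\R^d)$, equal to $\varphi_0(x)=|x|^2e^{-2c_0g(x)}$ near $0$, such that $c|x|^2\le\varphi\le C|x|^2$ and $\A_0\varphi\le-2\lambda\varphi$ on $\bar G$, and $\partial_\nu\varphi\le0$ on $\partial G$.
\end{lemma}
\begin{proof}
By \eqref{eq:ext}, $\partial_\nu\varphi_0\le0$. Also $\A_0\varphi_0\le-(2-\theta_1\sigma^2)\varphi_0+C|x|^3$. So for a small $s>0$ we have $\A_0\varphi_0\le-c\varphi_0$ on $\{\varphi_0\le3s\}$. Let $q\ge0$ be smooth, supported in $\{\varphi_0<s\}$, with $q(0)>0$. The problem
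\[
\A_0v+q\,(\Delta v-v)=-1\ \text{ in }G,\qquad\partial_\nu v=0\ \text{ on }\partial G
\]
is uniformly elliptic with Lipschitz coefficients. Since $G$ is connected and $q\not\equiv0$, the homogeneous problem has only the zero solution, by the strong maximum principle and Hopf's lemma. The Fredholm alternative \cite[Section 6.7]{GT} gives a solution $v\in C^2(\bar G)$, which we extend to $\R^d$.

Let $H$ be smooth, concave and non-decreasing, equal to the identity on $[0,2s]$ and constant on $[3s,\infty)$. Let $\xi$ be smooth, equal to $0$ on $[0,s]$ and to $1$ on $[2s,\infty)$. Put $\varphi=H(\varphi_0)+\epsilon\,\xi(\varphi_0)v$. On $\{\varphi_0\le2s\}$ we have $\A_0\varphi\le-c\varphi_0+C\epsilon1_{\{\varphi_0\ge s\}}$ and $\partial_\nu\varphi=(1+\epsilon\xi'v)\partial_\nu\varphi_0$. On $\{\varphi_0\ge2s\}$ we have $\A_0\varphi\le-\epsilon$ and $\partial_\nu\varphi=H'\partial_\nu\varphi_0$. A small $\epsilon>0$ gives all the claims.
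\end{proof}

\begin{lemma}\label{lem:var}
There are $\delta_0>0$ and $\Phi\in C^2(\bar G\times\bar G)$, with non-positive normal derivative in each variable, such that the following holds. If $m\in\conv\bar G$ and $\mu$ is a probability measure on $\bar G$ with variance $V$ and mean $b$, $|b|\le\delta_0$, then
\[
cV\le\iint\Phi\,d\mu\,d\mu\le CV,\qquad\iint(\A^x_m+\A^y_m)\Phi\,d\mu\,d\mu\le-cV+C|m-b|^2 .
\]
\end{lemma}
\begin{proof}
The function $\Psi(x,y)=|x-y|^2e^{-2c_0(g(x)+g(y)-2g(0))}$ has non-positive normal derivatives by \eqref{eq:ext}. With $\ell=|x-b|+|y-b|+|m-b|$,
\[
(\A^x_m+\A^y_m)\Psi\le-2|x-y|^2+\theta_1\sigma^2(|x-m|^2+|y-m|^2)+C|b|\ell^2+C\ell^3 .
\]
Since $\theta_1\sigma^2<2$, for small $\delta_0$ this gives
\begin{equation}\label{eq:Psi}
\iint(\A^x_m+\A^y_m)\Psi\,d\mu\,d\mu\le-cV+C|m-b|^2+C\int|x-b|^3d\mu .
\end{equation}

It remains to absorb the third moment. As $|x||\nabla\varphi|\le C\varphi$, there is $\epsilon\in(0,\frac12]$ with $\A_0\varphi^{1+\epsilon}\le-\lambda\varphi^{1+\epsilon}$. Let $\xi$ be smooth and non-decreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $r\in(0,1)$ put $u=\xi(\varphi/r^2)\varphi^{1+\epsilon}$. Then $\partial_\nu u\le0$ and
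\[
\A_0u\le(-\lambda\varphi^{1+\epsilon}+Cr^{2+2\epsilon})1_{\{\varphi\ge r^2\}} .
\]
If $\delta_0$ is small in terms of $r$, the same bound holds for $\A_mu$ when $|m|\le2\delta_0$, and $|x|/2\le|x-b|\le2|x|$ on $\{\varphi\ge r^2\}$. On $\{\varphi<r^2\}$ we have $|x-b|^3\le Cr|x-b|^2$. If $|m|>2\delta_0$, then $|m-b|\ge\delta_0$. In all cases
\[
0\le u\le C|x-b|^2,\qquad\A_mu\le-c|x-b|^3+Cr^{2\epsilon}|x-b|^2+C_r|m-b|^2,
\]
where only $C_r$ depends on $r$. Put $\Phi=\Psi+K(u(x)+u(y))$. We choose $K$ so large that the last term of \eqref{eq:Psi} is absorbed, then $r$ small, and then $\delta_0$.
\end{proof}

For the rest of this section let $b_t=\E X_t$, $V_t=\E|X_t-b_t|^2$ and $U_t=\E\varphi(X_t)$. Since $|\A_m\varphi-\A_0\varphi|\le C|m|(|x|+|m|)$ and $\nabla\varphi$ is Lipschitz on $\conv\bar G$, we have both
\begin{equation}\label{eq:U}
\dot U\le-\lambda U+C|m|^2\qquad\text{and}\qquad\dot U\le\nabla\varphi(b)\cdot(m-b)+C(V+|m-b|^2).
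\end{equation}
After decreasing $\delta_0$, on every interval $[s,t]$ on which $|b|\le\delta_0$,
\begin{equation}\label{eq:two}
\int_s^tV\le CV_s+C\int_s^t|m-b|^2,\qquad\int_s^t|m-b|^2\le CV_t+C\int_s^tV .
\end{equation}
The first bound is Lemma~\ref{lem:var} applied to two independent copies of $X$. For the second we use a function $h\in C^2(\R^d)$ with $\partial_\nu h=0$ and $\nabla h(0)\ne0$. If $0\in G$, such a function obviously exists. If $0\in\partial G$, take $h=e\cdot x-g\,e\cdot\nabla g$ with $e$ a unit tangent vector at $0$. Then
\[
\frac d{dt}\mathrm{Var}\,h(X)=2\,\mathrm{Cov}\big(h(X),\A_mh(X)\big)+\sigma^2\E[\nabla h^\top A(X-m)\nabla h]\ge c|m-b|^2-CV .
\]
Here we used that the covariance is $O(V+\sqrt V|m-b|)$, that $|X-m|^2\ge\frac12|m-b|^2-|X-b|^2$, and that $\E|\nabla h(X)|^2\ge c-CV$. Integration gives the second bound.

\subsection{Spreading of mass}

A single trajectory can be immobilized by a consensus point which sits on it. We show that this cannot happen to two trajectories at once.

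\begin{lemma}\label{lem:tube}
There is $\rho_0>0$ such that the following holds for $\rho\le\rho_0$ and $M\ge4$. Let $\gamma_1,\gamma_2:[0,1]\to G$ be $M\rho$-Lipschitz paths at distance at least $\rho/3$ from $\partial G$, with $4\rho\le|\gamma_1(v)-\gamma_2(v')|\le M\rho$ for all $v,v'$. Given a continuous path $m$ and $t>0$, put $k_s=1+|m_s-\gamma_1(0)|^2/\rho^2$ and $K=\int_0^tk_s\,ds$. Then for one of the choices $(v_1,v_2)=(1,0)$ or $(0,1)$,
\[
\PP_x\big(|X_t-\gamma_i(v_i)|<\rho\big)\ge e^{-C_M(K+1/K)}\quad\text{whenever }|x-\gamma_i(0)|\le\tfrac34\rho,\quad i=1,2 .
\]
\end{lemma}
\begin{proof}
At each time, $m_s$ is at distance at least $2\rho$ from one of the two curves. So for one index, say $1$, the set $E$ of such times satisfies $\int_Ek\ge K/2$. Put $\gamma(s)=\gamma_1\big(\int_0^sk1_E\big/\int_0^tk1_E\big)$ and
\[
y=(x-\gamma(s))/\rho,\qquad z=(1-|y|^2)_+,\qquad h(s,x)=z^3,\qquad\chi=|x-m_s|/\rho .
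\]
By ellipticity and Young's inequality,
\[
(\partial_s+\A_{m_s})h\ge c\chi^2z|y|^2-C\chi^2z^2-6z^2|y|\Big(\chi+\frac{|\dot\gamma|}\rho\Big)\ge-C\Big(1+\chi^2+\frac{|\dot\gamma|^2}{|x-m_s|^2}\Big)h ,
\]
where we also used $\frac c2z(1-z)-Cz^2\ge-C'z^3$. On the support of $h$ we have $\chi^2\le C_Mk_s$. For $s\in E$ we also have $|x-m_s|^2\ge c_M\rho^2k_s$ there, and $|\dot\gamma|\le2M\rho k_s/K$. For almost every $s\notin E$ we have $\dot\gamma=0$ and the last term is absent. The bracket is thus at most $C_Mk_s(1+K^{-2})$.

If $x\in\partial G$ and $|x-\gamma|\le\rho$, then $\rho/3\le g(\gamma)\le(\gamma-x)\cdot\nu(x)+C\rho^2$. Hence $\partial_\nu h\ge0$ for small $\rho_0$. Gronwall's lemma for $\E_xh(s,X_s)$ gives the claim for $i=1$. For $i=2$ we repeat the argument with $\gamma(s)\equiv\gamma_2(0)$.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $r>0$ and $0<t_0\le1\le T$. Let $X'$ be an independent copy of $X$. There is $C$ such that for all $\ell\in(0,\frac12]$, $t\ge0$ and $u\in[t+t_0,t+T]$,
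\[
\PP(X_u\in B_r)\ge e^{-C\log^2\ell}\;\PP(|X_t-X'_t|\ge\ell).
\]
\end{lemma}
\begin{proof}
Let $p(\ell,s)$ be the infimum of $\PP_x(X_u\in B_r)+\PP_{x'}(X_u\in B_r)$ over $|x-x'|\ge\ell$, $u\in[s,T]$ and all continuous paths $m$ in $\conv\bar G$. By the Markov property it suffices to show that $p(\ell,t_0)\ge e^{-C\log^2\ell}$.

\emph{Step 1: $p(\ell,s)>0$ for all $\ell,s>0$.} Given $x\ne x'$, draw short disjoint segments from these points into $G$, along the normal if the point lies on $\partial G$. Since $G$ is connected and $d\ge2$, its compactly supported diffeomorphisms act transitively on tuples of distinct points of any given length. So one of them fixes $x,x'$ and takes the other two endpoints into $B_{r/2}$. The images of the segments are disjoint smooth arcs.

For small $\rho$, remove from each arc an initial piece of length $\rho/2$. Lemma~\ref{lem:tube} applies to what remains, for some $M$, and $s\le K\le CT/\rho^2$. This gives a positive lower bound for all starting pairs within $\rho/4$ of $(x,x')$. We conclude by compactness of $\{|x-x'|\ge\ell\}$.

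\emph{Step 2: there is $\ell_0>0$ such that $p(\ell,s+s')\ge e^{-C/s'}p(2\ell,s)$ for $\ell\le\ell_0$ and $s'\le1$.} It is enough to consider pairs with $\ell'=|x-x'|\in[\ell,2\ell)$. Let $n=\nabla g(x)$ if $x$ is within $10\ell'$ of $\partial G$, and let $n$ be any unit vector otherwise. Let $e\perp n$ be a unit vector with $e\cdot(x-x')\ge0$. Put $\rho=\ell'/4$ and
\[
\gamma_1(v)=x+\tfrac\rho2n+4\ell've,\qquad\gamma_2(v)=x'+\tfrac\rho2n-4\ell've .
\]
These paths lie in $G$ at distance at least $\rho/2-C\rho^2$ from $\partial G$. So Lemma~\ref{lem:tube} applies with $M=36$. We use it at the time at which $K=s'$, which is at most $s'$. The two balls it produces are at distance at least $2\ell$ from each other. The Markov property gives the claim.

Finally we apply Step 2 $j=O(\log(1/\ell))$ times with $s'=t_0/(2j)$, until the separation exceeds $\ell_0$. We then apply Step 1.
\end{proof}

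\subsection{Proof of Theorem~\ref{thm:ell}}

\begin{lemma}\label{lem:dormant}
Fix $\delta\in(0,\delta_0)$. Suppose that $\delta\le|b_t|\le\delta_0$ and $V_t\le\alpha^{-10}$ on $[t_1,t_2]$. Then $U_{t_2}\le U_{t_1}+C\alpha^{-3}$ for all $\alpha\ge\alpha_1$, where $C$ and $\alpha_1$ do not depend on $t_1,t_2$.
\end{lemma}
\begin{proof}
By \eqref{eq:two} and Lemma~\ref{lem:inc}, for $t\le u\le t+1$ in $[t_1,t_2]$,
\begin{equation}\label{eq:window}
\int_t^u|m-b|^2\le C\alpha^{-10},\qquad|b_u-b_t|+|U_u-U_t|\le C\alpha^{-5}.
\end{equation}
In particular $w(b_u)$ and $w(b_t)$ are comparable. Let $\eta=\delta/4$. We split the weight of the tail of the law into a part near the minimizer and a remainder:
\[
\Theta_t=\frac{\E[w(X_t);|X_t|<\eta]}{w(b_t)},\qquad\Xi_t=\frac{\E[w(X_t);|X_t|\ge\eta,\ |X_t-b_t|>2/\alpha]}{w(b_t)} .
\]
Put $z=Z/w(b)$. Then $c\le z\le C+\Theta+\Xi$ and
\begin{equation}\label{eq:split}
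z\,(m-b)=\E\Big[\Big(\frac{w(X)}{w(b)}-1\Big)(X-b)\Big]=\Theta\,(y-b)+O(\alpha V+\Xi)\quad\text{for some }|y|\le\eta .
\end{equation}

\emph{Step 1: the remainder is negligible.} By Chebyshev's inequality, $\PP(|X_t-X'_t|\ge1/\alpha)\ge\frac12\PP(|X_t-b_t|>2/\alpha)$. Lemma~\ref{lem:spread} with $r=\min\{\eta,f_\eta/(4L_f)\}$ gives
\[
\Theta_{t+1}\ge c\,e^{-\alpha f_\eta/4-C\log^2\alpha}\,\PP(|X_t-b_t|>2/\alpha)/w(b_t).
\]
Since $w\le e^{-\alpha f_\eta}$ outside $B_\eta$, for large $\alpha$ we obtain
\begin{equation}\label{eq:Xi}
\Xi_t\le e^{-\alpha f_\eta/2}\,\Theta_{t+1},\qquad t_1\le t\le t_2-1 .
\end{equation}

\emph{Step 2: $\Theta$ is small.} Let $t\le t_2-2$. By \eqref{eq:window} there is $u\in[t,t+\alpha^{-2}]$ with $|m_u-b_u|\le C\alpha^{-4}$. As $|y-b|\ge\delta/2$, \eqref{eq:split} yields $\Theta_u\le C\alpha^{-4}+C\Xi_u$. By Lemma~\ref{lem:inc}, $|X_u-X_t|\le C/\alpha$ with conditional probability at least $\frac12$ given $X_t$. Hence $\Theta_t\le C(\Theta_u+\Xi_u)$. Together with \eqref{eq:Xi} this gives
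\[
\Theta_t\le C\alpha^{-4}+Ce^{-\alpha f_\eta/2}\sup_{[t,t+2]}\Theta .
\]
We always have $\Theta\le e^{\alpha\max f}$. Fix $n$ with $nf_\eta/2>\max f$. Iterating $n$ times, we get $\Theta\le C\alpha^{-4}$ on $[t_1,t_2-2n]$.

\emph{Step 3: conclusion.} By \eqref{eq:window}, the last $2n+1$ units of time change $U$ by $O(\alpha^{-5})$. So it remains to consider $I=[t_1,t_2-2n-1]$. Put $\Lambda=1+\int_I\Theta$. By \eqref{eq:Xi}, $\int_I\Xi\le e^{-\alpha f_\eta/2}\Lambda$. On $I$ we have $c\le z\le C$ and $|m-b|\le C(\Theta+\Xi+\alpha V)\le C\alpha^{-4}$. Thus $\int_I|m-b|^2\le C\alpha^{-4}(\Lambda+\alpha\int_IV)$, and the first bound in \eqref{eq:two} gives
\[
\int_I(V+|m-b|^2)\le C\alpha^{-4}\Lambda .
\]
Since $\varphi=\varphi_0$ near $0$, we may assume $\delta_0$ so small that $\nabla\varphi(b)\cdot(y-b)\le-c|b|^2$ whenever $|y|\le|b|/2$. By \eqref{eq:split} and the second bound in \eqref{eq:U}, the increment of $U$ over $I$ is at most $-c\delta^2\int_I\Theta+C\alpha^{-3}\Lambda\le C\alpha^{-3}$.
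\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ell}]
Choose $\ell>0$ so small that $U\le4\ell$ implies $|b|\le\delta_0$ and $\E|X|^2\le\eps$. By \eqref{eq:U} we can choose $t_0\le1$ such that $U$ increases by at most $\ell/2$ in time $t_0$, and $\eta$ such that $|m|\le2\eta$ implies $\dot U\le-\lambda U+\lambda\ell/2$. Choose $T\ge1$ with $e^{-\lambda(T-1)}\max_{\bar G}\varphi\le\ell/2$.

Call $t$ \emph{active} if $V_t\ge\alpha^{-10}$. In that case $\PP(|X_t-X_t'|\ge\alpha^{-5})\ge c\alpha^{-10}$. Lemma~\ref{lem:spread} and \eqref{eq:lap}, with $r=f_\eta/(2L_f)$, then give $|m|\le2\eta$ on $[t+t_0,t+T]$ for large $\alpha$. Hence, for active $t$ and $0\le s\le T$,
\begin{equation}\label{eq:active}
U_{t+s}\le U_t+\ell,\qquad U_{t+s}\le e^{-\lambda(s-1)}\max_{\bar G}\varphi+\ell/2,\qquad U_{t+T}\le\ell .
\end{equation}
For large $\alpha$ the time $0$ is active. This proves the theorem on $[0,T]$.

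Suppose that $U$ reaches $4\ell$ after time $T$. Then there are $t_1<t_3$ with $U_{t_1}=2\ell$, $U_{t_3}=4\ell$ and $2\ell<U<4\ell$ in between. Let $t_2$ be the first active time in $[t_1,t_3]$, or $t_3$ if there is none. If $t_2>t_1$, then on $[t_1,t_2]$ we have $V\le\alpha^{-10}$ and therefore $|b|^2\ge c\ell$. By Lemma~\ref{lem:dormant}, $U_{t_2}<3\ell$ for large $\alpha$. So $t_2<t_3$ and $t_2$ is active. By \eqref{eq:active}, $U$ stays below $4\ell$ on $[t_2,t_2+T]$ and $U_{t_2+T}\le\ell$. This contradicts the choice of $t_1$ and $t_3$.
\end{proof}

\section{The critical noise strength}\label{sec:thr}

In this section $S(z)=|z|I$ and $a=2\beta/\sigma^2$, so that with $\beta=1$
\[
\A_m=a^{-1}|x-m|^2\Delta-(x-m)\cdot\nabla .
\]
We allow $a$ to grow with $\alpha$. We also obtain convergence to a single point, which Theorem~\ref{thm:ell} does not assert.

\begin{assumption}\label{as:nd}
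The minimizer $\xm$ lies in $G$, $f$ is $C^2$ near $\xm$, and $\nabla^2f(\xm)$ is positive definite.
\end{assumption}

Let $a_*\ge d$ be the trace of $\nabla^2f(\xm)$ divided by its smallest eigenvalue. The function $R$ in \eqref{eq:kc} is continuous, because nearby points of $\bar G$ are joined by short paths. Also $D=0$ near $\xm$. Hence $\kappa_c<\infty$. If $G$ is star-shaped with respect to $\xm$, then $\kappa_c=0$.

\begin{theorem}\label{thm:above}
Let Assumption~\ref{as:nd} hold and let $\xm$ belong to the support of the initial law. Let $\kappa>\kappa_c$, $a_0>a_*$ and $\eps>0$. There is $\alpha_0$ such that, whenever
\[
\alpha\ge\alpha_0\qquad\text{and}\qquad\frac{\kappa}{\alpha}\le\frac{\sigma^2}{2\beta}\le\frac1{a_0},
\]
we have $\sup_{t\ge0}|m_t-\xm|\le\eps$, and $X_t$ converges almost surely as $t\to\infty$ to a deterministic point $x^*$ with $|x^*-\xm|\le\eps$.
\end{theorem}

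\begin{corollary}\label{cor:part}
Fix $\alpha,\beta,\sigma$ as in Theorem~\ref{thm:above} and let $\eta>0$. With probability tending to $1$ as $N\to\infty$, all $N$ particles converge as $t\to\infty$ to a common point within $\eta$ of $x^*$.
\end{corollary}

\begin{theorem}\label{thm:below}
Let Assumption~\ref{as:nd} hold and suppose that $\xm$ does not belong to the closed convex hull of $\{D>0\}$. Let $0<\kappa<\kappa_c$. Then there are $\delta>0$ and an initial law with mass $\frac12$ at $\xm$ such that, for $\sigma^2/(2\beta)=\kappa/\alpha$ and all large $\alpha$,
\[
\sup_{t\ge0}|m_t-\xm|>\delta .
\]
\end{theorem}

The geometric hypothesis prevents the pulls of different pockets from cancelling. It holds, with $\kappa_c>0$, for the hook of Section~\ref{sec:diag} and $\xm=0$. Theorem~\ref{thm:below} shows that $\kappa_c$ cannot be lowered in Theorem~\ref{thm:above}. It makes no claim about where the dynamics goes after $m_t$ has left $\xm$.

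In the rest of the paper, constants do not depend on $\alpha$ or on $a\ge2$ unless we say so.

\subsection{Occupation estimates}

We use the following Poincar\'e inequality. If $P$ is a component of $\bar G\cap B_\varrho$, $K\subset P$ is compact, and $O\subset P$ is non-empty and relatively open, then
\begin{equation}\label{eq:poin}
\int_Kh^2\le C\Big(\int_Oh^2+\int_P|\nabla h|^2\Big),\qquad h\in H^1(G).
\end{equation}
It follows by chaining the usual inequality along finitely many overlapping Lipschitz domains contained in $P$.

Let $\bar B_r\subset G$, let $G_r=G\setminus\bar B_r$, and let $\tau$ be the hitting time of $\bar B_r$. Let $b$ be a $C^1$ path, and suppose that $|m_t|,|b_t|\le\delta\le r/4$ on $[0,T]$. Put
\[
\omega_t=|\dot b_t|+|m_t-b_t|^2,\qquad\Omega_T=\int_0^T\omega_t\,dt,\qquad\mu_t(x)=|x-b_t|^{-a-2}.
\]
On $G_r$, the weight $\mu_t$ equals $|x|^{-a}$ up to a factor $Ce^{C\delta a}$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2(G_r,\mu_t\,dx)$. In the next two lemmas constants may depend on $r$.

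\begin{lemma}\label{lem:energy}
Let $\partial_th+\A_{m_t}h+Q=0$ in $G_r$ and $\partial_\nu h=0$ on $\partial G$. Let $\psi$ be Lipschitz with $\psi h=0$ on $\partial B_r$. Then
\[
-\frac d{dt}\|\psi h\|^2+\frac ca\|\nabla(\psi h)\|^2\le2\langle\psi h,\psi Q\rangle+Ca\,\omega_t\|\psi h\|^2+C\|h\nabla\psi\|^2 .
\]
\end{lemma}
\begin{proof}
We have $\A_mh=(a\mu)^{-1}\mathrm{div}(|x-m|^2\mu\nabla h)+E\cdot\nabla h$, where
\[
E=\Big(1+\frac2a\Big)\Big(\frac{|x-m|^2}{|x-b|^2}(x-b)-(x-m)\Big)=O(|m-b|).
\]
Integration by parts produces no boundary terms and gives
\[
\langle\psi^2h,\A_mh\rangle=-\frac1a\int|x-m|^2\big(|\nabla(\psi h)|^2-h^2|\nabla\psi|^2\big)\mu+\big\langle\psi h,E\cdot(\nabla(\psi h)-h\nabla\psi)\big\rangle .
\]
It remains to use $|x-m|\ge r/2$, Young's inequality and $|\partial_t\mu|\le Ca|\dot b|\mu$.
\end{proof}

\begin{lemma}\label{lem:occ}
Let $\bar B_{2r}\subset G$ and $\gamma,\kappa>0$. There are $\delta,\alpha_1,C>0$ such that the following holds for $\alpha\ge\alpha_1$, $2\le a\le\alpha/\kappa$ and every $T$. Suppose that $|m|,|b|\le\delta$ on $[0,T]$. Let $q$ be Lipschitz, with $q=0$ on $B_{2r}$ and $0\le q\le e^{-aD-\gamma\alpha}$. Then
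\[
\int_0^T\E q(X_t)\,dt\le C\alpha\,(1+\Omega_T)\Big(1+\int_0^T\PP(r\le|X_t|\le2r)\,dt\Big).
\]
\end{lemma}
The point of the lemma is that the bound is linear in $\Omega_T$ and has no other dependence on the length of the time interval.

\begin{proof}
\emph{Step 1: a form bound.} Let $h\in H^1(G)$ vanish on $B_r$, and let $\epsilon>0$. Finitely many of the compact sets $K_j=\{x\in\bar G_r:e^{j\epsilon}\le R(x)\le e^{(j+1)\epsilon}\}$ cover $\bar G_r$. Each $K_j$ lies in the component of $0$ in $\bar G\cap B_{\varrho_j}$, where $\varrho_j=e^{(j+2)\epsilon}$. Since $q|x|^{-a}\le e^{-\gamma\alpha}R^{-a}$, \eqref{eq:poin} with $O=B_r$ gives
\[
\int_{K_j}qh^2|x|^{-a}\le C_\epsilon e^{-\gamma\alpha-j\epsilon a}\int_{G\cap B_{\varrho_j}}|\nabla h|^2\le C_\epsilon e^{-\gamma\alpha+2\epsilon a}\int_{G_r}|\nabla h|^2|x|^{-a}.
\]
For small $\epsilon,\delta$ and large $\alpha$ we conclude that $\langle qh,h\rangle\le e^{-\gamma\alpha/2}\|\nabla h\|^2$. The unweighted Poincar\'e inequality also gives $\|h\|\le e^{Ca}\|\nabla h\|$.

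\emph{Step 2: one excursion.} Let
\[
h(t,x)=\E_{t,x}\exp\Big(\int_t^{T\wedge\tau}q(X_s)\,ds\Big)-1 .
\]
By the Feynman-Kac formula and Schauder theory \cite[Chapter IV]{LSU}, $h$ is a classical solution of the equation in Lemma~\ref{lem:energy} with $Q=q(h+1)$. It vanishes at $t=T$ and on $\partial B_r$. Lemma~\ref{lem:energy} with $\psi=1$ and Step 1 give, for large $\alpha$,
\[
-\frac d{dt}\|h\|^2\le(Ca\,\omega_t-e^{-C_1a})\|h\|^2+e^{C_2a}.
\]
Hence $\|h(t)\|\le e^{Ca(1+\Omega_T)}$ for all $t\le T$.

The Feynman-Kac propagator over one unit of time maps $L^2(G_r,dx)$ to $L^\infty$ with norm at most $e^{Ca}$. Indeed, a non-negative solution $v$ of $\partial_tv+\A_{m_t}v+qv=0$ with these boundary conditions satisfies
\[
-\frac d{dt}\int v^p+\frac ca\int|\nabla v^{p/2}|^2\le Cap\int v^p\qquad\text{for all }p\ge2,
\]
and Nash's iteration \cite{FaSt} bounds the norm by $Ca^{d/4}e^{Ca}$. Since $q\le1$, the source contributes at most $e-1$ over one unit of time. Thus $\sup h\le e^{Ca(1+\Omega_T)}$. By Jensen's inequality,
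\begin{equation}\label{eq:exc}
\E_{t,x}\int_t^{T\wedge\tau}q(X_s)\,ds\le Ca(1+\Omega_T)\qquad\text{for all }t,x .
\end{equation}

\emph{Step 3: the number of excursions.} Let $\chi$ be smooth with $0\le\chi\le1$, $\chi=0$ on $B_r$ and $\chi=1$ outside $B_{2r}$. We sum Ito's formula for $\chi(X)$ over the successive passages from $\bar B_r$ to $\partial B_{2r}$. This shows that the expected number of passages completed by time $T$ is at most $C\int_0^T\PP(r\le|X_t|\le2r)\,dt$. During these passages $q(X)=0$. The strong Markov property and \eqref{eq:exc} finish the proof.
\end{proof}

\subsection{Convergence above the threshold}

Fix $a_0>a_*$. Choose $r_1$ such that $\bar B_{4r_1}\subset G$ and such that on this ball $f$ is $C^2$, $\nabla^2f\ge\lambda_1I$ and $\Delta f\le\lambda_2$, where $\lambda_2<a_0\lambda_1$. Let $\zeta\in C_c^\infty(B_{2r_1})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{r_1}$. From now on $b$ is the consensus point of the mass near the minimizer:
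\[
\tilde Z=\E[\zeta w(X)],\qquad b=\E[\zeta w(X)X]/\tilde Z,\qquad v=\E[\zeta w(X)|X-b|^2].
\]
The remaining mass enters through
\[
F=\E[w(X);|X|\ge r_1],\quad F^0=\E[w(X);r_1\le|X|\le2r_1],\quad J=\E[(1-\zeta)w(X)(X-m)].
\]

\begin{lemma}\label{lem:core}
Let $\alpha\ge1$ and $a\ge a_0$. As long as $\tilde Z>0$,
\begin{gather}
\tilde Z(m-b)=J=O(F),\qquad|\tilde Z\dot b-J|\le C\alpha^2(v+|m-b|^2+F^0),\label{eq:b}\\
\frac d{dt}\tilde Z\ge c\alpha v-C\alpha F.\label{eq:Z}
\end{gather}
\end{lemma}
\begin{proof}
The first identity restates $\E[w(X)(X-m)]=0$. Since $\zeta$ is supported in $G$, Ito's formula has no boundary terms, and
\[
\tilde Z\dot b=-\E[\zeta w\,(X-m)]+\E[(X-b)\A_m(\zeta w)]+\tfrac2a\E[|X-m|^2\nabla(\zeta w)].
\]
The first term equals $J$. Up to terms of size $C\alpha w$ on $\{r_1\le|x|\le2r_1\}$, we have $|\A_m(\zeta w)|\le C\alpha^2\zeta w|x-m|$ and $|\nabla(\zeta w)|\le C\alpha\zeta w$. This proves \eqref{eq:b}.

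On $B_{2r_1}$ we have $\A_mw\ge\alpha w\big((x-m)\cdot\nabla f-a^{-1}|x-m|^2\Delta f\big)$. Replacing $m$ by $b$ here changes the resulting bound on $\E[\zeta\A_mw]$ by at most $C\alpha\tilde Z|m-b|\le C\alpha F$. Moreover,
\[
\E[\zeta w\,(X-b)\cdot\nabla f(X)]=\E[\zeta w\,(X-b)\cdot(\nabla f(X)-\nabla f(b))]\ge\lambda_1v .
\]
This gives \eqref{eq:Z} with $c=\lambda_1-\lambda_2/a_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:above}]
Let $4\gamma=(1-\kappa_c/\kappa)f_{r_1/2}$. Since $a\le\alpha/\kappa$ and $D\le\kappa_cf$, we have $\alpha f-aD\ge4\gamma\alpha$ for $|x|\ge r_1/2$. Let $q$ be $e^{3\gamma\alpha}w$ times a cutoff which vanishes on $B_{r_1/2}$ and equals $1$ outside $B_{r_1}$. Fix $r\le r_1/4$ with $2L_fr\le\gamma$. Then $q$ is admissible in Lemma~\ref{lem:occ}. All the asymptotics below are as $\alpha\to\infty$, uniformly in $a$ and $T$.

Since $0$ belongs to the initial support, $\tilde Z_0=e^{-o(\alpha)}$. Suppose that
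\begin{equation}\label{eq:boot}
\int_0^TF_t\,dt\le e^{-\gamma\alpha}.
\end{equation}
By \eqref{eq:Z} and $\tilde Z\le1$, we get $\tilde Z_t\ge\tilde Z_0/2$ on $[0,T]$ and $\int_0^Tv\le C$. Since $Z\ge\tilde Z$ and $F\le e^{-4\gamma\alpha}$, \eqref{eq:lap} and \eqref{eq:b} give
\[
\sup_{t\le T}(|m_t|+|b_t|)=o(1),\qquad\Omega_T\le e^{o(\alpha)}.
\]
On $\{r\le|x|\le2r\}$ we have $w\ge e^{-\gamma\alpha}$ and $|x-b|\ge r/2$. So $\PP(r\le|X_t|\le2r)\le Ce^{\gamma\alpha}v_t$. Lemma~\ref{lem:occ} now yields
\[
\int_0^TF_t\,dt\le e^{-3\gamma\alpha}\int_0^T\E q(X_t)\,dt\le e^{-2\gamma\alpha+o(\alpha)} .
\]
For large $\alpha$ this is strictly better than \eqref{eq:boot}. By continuity, \eqref{eq:boot} and its consequences hold for all $T$. In particular $\sup_t|m_t|\le\eps$.

Now fix $\alpha$ and $a$. As $\Omega_\infty<\infty$, $b_t$ has a limit $x^*$ and $\int_0^\infty|m-b|^2<\infty$. Moreover, $\E|X-b|^2\le Ce^{\alpha\max f}(v+F)$ is integrable in time. By Lemma~\ref{lem:inc}, $\sum_n\E\sup_{[n,n+1]}|X-X_n|^2<\infty$. So, almost surely, the oscillation of $X$ over $[n,n+1]$ tends to zero and $\int_0^\infty|X-b|^2<\infty$. Hence $X_t\to x^*$ almost surely. Then $m_t\to x^*$, and so $|x^*|\le\eps$.
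\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:part}]
Here constants may depend on $\alpha$ and $a$, but not on $N$. Move the origin to $x^*$. As $a>d$, Assumption~\ref{as:ell} holds and Lemma~\ref{lem:var} applies. We may assume $\eta\le\delta_0$. Let $m^N$, $b^N$ and $V^N$ be the consensus point, the mean and the variance of the empirical measure. Put $\mathcal V=N^{-2}\sum_{i,j}\Phi(X^{i,N},X^{j,N})$, which is comparable to $V^N$.

The bound of Lemma~\ref{lem:var} applies to the drift of $\mathcal V$, because $\Psi=0$ and $(\A^x_m+\A^y_m)\Psi\ge0$ on the diagonal. The first identity in \eqref{eq:split} shows that $|m^N-b^N|\le CV^N$. So there is $v_0>0$ such that this drift is at most $-c\mathcal V$ while $|b^N|<\eta$ and $V^N<v_0$.

Fix $T$ and let $\vartheta$ be the first time $t\ge T$ at which one of these two conditions fails. Then $e^{c(t-T)}\mathcal V_t$, stopped at $\vartheta$, is a supermartingale. Let $O^i_n$ be the oscillation of the $i$-th particle, stopped at $\vartheta$, over $[T+n,T+n+1]$. By Lemma~\ref{lem:inc} and the Cauchy-Schwarz inequality,
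\[
\sum_{n\ge0}\frac1N\sum_i\E[O^i_n\mid\mathcal F_T]\le C\sqrt{\mathcal V_T}.
\]
On $\{\vartheta=\infty\}$, every particle therefore converges, $V^N_t\to0$, and the common limit lies in $\bar B_\eta$. By Markov's inequality and the maximal inequality,
\[
\PP(\vartheta<\infty)\le C_\eta\,\E\big(|b^N_T|+\sqrt{\mathcal V_T}\big)\le C_\eta\big(\E|X^{1,N}_T|^2\big)^{1/2}.
\]
We let $N\to\infty$ using \eqref{eq:poc}, and then $T\to\infty$ using Theorem~\ref{thm:above}.
\end{proof}

\subsection{Escape below the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
Here $\alpha=\kappa a$. Choose a unit vector $e$ and $\ell>0$ such that $D=0$ on $\{x\cdot e\le2\ell\}$. Decrease $r_1$ so that $4r_1\le\ell$.

Pick $y$ with $D(y)>\kappa f(y)$, and let $P$ be the component of $y$ in $\bar G\cap B_{R(y)}$. On $P$ we have $R=R(y)$. Hence $D>0$ on $P$ and $P\subset\{x\cdot e>2\ell\}$. Let $z$ be a point of $P$ nearest to $0$, and put $\varrho=|z|$. Choose
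\[
|y|<R_1<R_2<R_3<R_4<R(y)
\]
such that $\log(R_1/|y|)>\kappa f(y)$ and the compact set $K=P\cap\bar B_{R_1}$ lies in a single component of $\bar G\cap B_{R_2}$. Let $\psi:\bar G\to[0,1]$ be Lipschitz, supported in a compact subset of $P$, and equal to $1$ on $P\cap B_{R_4}$. Put $T=(R_3/\varrho)^a$.

Let $\epsilon>0$ be small in terms of these data. Let $O_y,O_z\subset K$ be relatively open neighbourhoods of $y$ and $z$ on which $\log|x|$ and $f$ vary by at most $\epsilon$. The initial law is the average of the Dirac mass at $0$ and the uniform law on $O_z$. We choose $\delta\le\epsilon$ small after $\epsilon$, and $a$ large after $\delta$. Constants in exponents of the form $C\epsilon a$ or $C\delta a$ do not depend on $\epsilon$ or $\delta$.

Suppose that $|m_t|\le\delta$ for all $t$. In Steps 1--3 we show that $\int_0^TF\le1$. In Step 4 we show that $\int_0^TF\to\infty$.

\emph{Step 1: the mass near the minimizer.} Let $n=a/8$. For $|x|\ge2\delta$,
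\[
\A_m|x|^n\le n|x|^n\Big(\frac94\cdot\frac{n+d}a-\frac12\Big).
\]
So for large $a$ we have $\A_m|x|^n\le-|x|^n+(3\delta)^n$ everywhere. Fix $k$, independent of $\delta$, such that $T(3/k)^n\le e^{-a}$, and assume that $k\delta<r_1/4$. Let $\xi$ be smooth and non-increasing, equal to $1$ on $[0,(2r_1)^n]$ and to $0$ on $[(3r_1)^n,\infty)$. Put
\[
u(x)=\int_0^{|x|^n}\frac{\xi(s)\,ds}{s+(k\delta)^n}.
\]
This is a concave function of $|x|^n$, and hence
\[
\A_mu\le-\tfrac121_{\{k\delta\le|x|\le2r_1\}}+e^{-a}/T .
\]
Also $u(0)=0$ and $u\ge\log2$ outside $B_{k\delta}$. Outside $B_{3r_1}$, $u$ equals its maximum, which is at most $C_\delta a$.

For $t\le T$, Ito's formula gives $\PP(|X_t|\ge k\delta\mid X_0=0)\le2e^{-a}$. Thus $\tilde Z_t\ge e^{-C\delta a}$. Since $F\le e^{-\alpha f_{r_1}}$, \eqref{eq:b} shows that $|b_t|\le2\delta$ on $[0,T]$. Let $p_t=\PP(k\delta\le|X_t|\le2r_1)$, and let $\pi_t$ be the probability that $X$ starts in $O_z$ and hits $\bar B_{3r_1}$ by time $t$. Ito's formula also gives
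\begin{equation}\label{eq:p}
p_t\le2e^{-a}+\pi_t,\qquad\int_0^tp_s\,ds\le2e^{-a}+C_\delta a\,\pi_t .
\end{equation}

\emph{Step 2: the pocket keeps its mass.} Let $T'\le T$ be maximal with $\Omega_{T'}\le\epsilon$. We apply Lemma~\ref{lem:energy} with $r=3r_1$, $Q=0$ and $h(t,x)=\PP_{t,x}(\tau\le T')$. This function is a classical solution away from $\{T'\}\times\partial B_r$, and $\psi$ vanishes near $\partial B_r$. As $\psi h(T')=0$ and $\nabla\psi=0$ on $B_{R_4}$, we get $\|\psi h(0)\|^2\le e^{C\epsilon a}TR_4^{-a}$. The average of $h(0)^2$ over $O_z$ is therefore at most $e^{C\epsilon a}(R_3/R_4)^a$. So $\pi_{T'}$ is exponentially small. By \eqref{eq:p}, there is $\gamma>0$, independent of $\delta$, such that
\[
\sup_{t\le T'}(F_t+p_t)+\int_0^{T'}p_t\,dt\le e^{-\gamma a}.
\]

\emph{Step 3: the far mass moves $b$ in the direction $e$.} In this step all integrals are over $[0,T']$. We write $\Lambda$ for factors $e^{C\delta a}$, and take $\delta$ so small that each of them is at most $e^{\gamma a/10}$. Put $\hat v=\E[\zeta(X)|X-b|^2]\ge v$. By \eqref{eq:b}, $|m-b|\le\Lambda F$ and $|\dot b|\le\Lambda(F+\hat v+p)$. For large $a$, Ito's formula gives
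\[
\frac d{dt}\hat v\le-\hat v+C(|m-b|^2+|\dot b|^2+p)\le-\hat v+\Lambda(F^2+\hat v^2)+Cp .
\]
Since $\hat v_0=0$, it follows that $\hat v\le Ce^{-\gamma a}$, and then that $\int\hat v\le\Lambda e^{-\gamma a}(1+\int F)$. Using \eqref{eq:b} again,
\begin{equation}\label{eq:drift}
\int\big(|\dot b-J/\tilde Z|+|m-b|^2\big)\le e^{-\gamma a/2}\Big(1+\int F\Big).
\end{equation}

Let $F^-=\E[w(X);|X|\ge r_1,\ X\cdot e\le\ell]$. Then $J\cdot e\ge\frac\ell2F-CF^-$. We apply Lemma~\ref{lem:occ} with $r=r_1/4$. For $q$ we take $e^{\alpha f_{r_1/2}/2}w$ times a cutoff which equals $1$ on the set defining $F^-$ and is supported in $\{|x|\ge r_1/2,\ x\cdot e\le2\ell\}$, where $D=0$. This shows that $\int F^-\le C\alpha e^{-\alpha f_{r_1/2}/2}$. Hence $\int F^-/\tilde Z\to0$ for small $\delta$. As $b_0=0$ and $\tilde Z\le1$, \eqref{eq:drift} gives
\[
2\delta\ge b_{T'}\cdot e\ge\Big(\frac\ell2-o(1)\Big)\int\frac F{\tilde Z}-o(1).
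\]
So $\int F/\tilde Z\le C\delta$. By \eqref{eq:drift} and $|J|\le CF$, we get $\Omega_{T'}\le C\delta<\epsilon$. Therefore $T'=T$ and $\int_0^TF\le1$.

\emph{Step 4: the pocket exerts a large pull.} Let $\chi:\bar G\to[0,1]$ be smooth, supported in $O_y$ and equal to $1$ near $y$. Put $\vartheta=(|y|/R_2)^a$, $r=3r_1$ and
\[
h(t,x)=\E_{t,x}\exp\Big(-\vartheta\int_t^{T\wedge\tau}\chi(X_s)\,ds\Big)\in[0,1].
\]
Lemma~\ref{lem:energy} with $Q=-\vartheta\chi h$ gives
\[
-\frac d{dt}\|\psi h\|^2+\mathcal E\le Ca\,\omega_t\|\psi h\|^2+e^{C\epsilon a}R_4^{-a},\qquad\mathcal E:=\frac ca\|\nabla(\psi h)\|^2+2\vartheta\|\sqrt\chi\,\psi h\|^2 .
\]
On $O_y$ we have $\vartheta|x|^{-a}\ge e^{-\epsilon a}R_2^{-a}$. So \eqref{eq:poin}, applied in $\bar G\cap B_{R_2}$, shows that $\int_K(\psi h)^2dx\le e^{C\epsilon a}R_2^a\,\mathcal E$. Since $|x|\ge\varrho$ on $K$ and $|x|\ge R_1$ on $P\setminus K$,
\[
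\|\psi h\|^2\le T_0\,\mathcal E+e^{C\epsilon a}R_1^{-a},\qquad T_0:=e^{C\epsilon a}(R_2/\varrho)^a .
\]
As $\Omega_T\le\epsilon$, Gronwall's lemma yields
\[
\|\psi h(0)\|^2\le e^{C\epsilon a}\big(\varrho^{-a}e^{-T/T_0}+R_1^{-a}+T_0R_4^{-a}\big).
\]
The average of $h(0)^2$ over $O_z$ is therefore at most $e^{C\epsilon a}\big(e^{-T/T_0}+(\varrho/R_1)^a+(R_2/R_4)^a\big)$. This tends to $0$ if $\epsilon$ is small. By Jensen's inequality, $\E[\int_0^T\chi(X_t)\,dt\mid X_0\in O_z]\ge1/\vartheta$ for large $a$. Consequently
\[
\int_0^TF_t\,dt\ge\tfrac12e^{-\kappa a(f(y)+\epsilon)}(R_2/|y|)^a\longrightarrow\infty,
\]
because $\log(R_2/|y|)>\kappa f(y)$ and $\epsilon$ is small. This contradicts Step 3.
\end{proof}

\end{document}
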